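\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\K{{\mathcal K}}
\def\RR{{\mathcal R}}
\def\m{{\mathfrak m}}
\def\fy{\varphi}
\def\Ast{A^{\rm st}}
\def\Acor{A^{\rm cor}}
\def\Ask{A^{\rm sk}}
\def\Aut{\operatorname{Aut}}
\def\End{\operatorname{End}}
\def\Mat{\operatorname{Mat}}
\def\ini{\operatorname{in}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title[Nonstandard quantum matrices]
{Automorphisms and isomorphisms of nonstandard quantum matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the algebras of quantum $n\times n$ matrices associated with arbitrary Belavin--Drinfeld (BD) data of type $A$, for a quantum parameter that is not a root of unity. In the standard case their automorphisms are described by the Launois--Lenagan conjecture, proved by Yakimov. Here we solve the automorphism problem and the isomorphism problem for all BD data and all values of the continuous parameters. Namely, we prove that every isomorphism rescales the rows and the columns of the matrix of generators, possibly after a transposition, a half-turn, or both. In particular, the algebra structure determines the bialgebra up to reversal of the coproduct, and the automorphism group of every nonstandard algebra is a torus. In fact, we allow rows and columns to be governed by two different R-matrices. The same results hold for the corresponding quadratic Poisson brackets on $\Mat_n$.
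\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we find all isomorphisms between the quantizations of $\Mat_n$ that arise from the Belavin--Drinfeld classification \cite{BD} of solutions to the classical Yang--Baxter equation.

Recall that such a solution for $\mathfrak{sl}_n$ depends on a discrete parameter, called a Belavin--Drinfeld triple, and on a continuous one. Its quantization was conjectured by Gerstenhaber, Giaquinto and Schack \cite{GGS}, and the conjecture was proved by Schedler \cite{Sch} with the help of the twist of \cite{ESS}. Each of the resulting R-matrices defines a bialgebra of quantum matrices \cite{FRT}. The empty triple gives the standard quantum matrices and their multiparameter versions \cite{AST}. The best known nonstandard example is due to Cremmer and Gervais \cite{CG}, see also \cite{Ho}.

Although these algebras are flat deformations of a polynomial ring, they are expected to have very few automorphisms. For standard quantum matrices this was established by Alev and Chamarie \cite{AC} in size $2\times 2$, and by Launois and Lenagan for nonsquare matrices \cite{LL1} and in size $3\times 3$ \cite{LL2}. Launois and Lenagan conjectured that for $n\times n$ matrices the automorphism group is generated by a torus and the transposition, and this was proved by Yakimov \cite{Ya1}. Isomorphisms between standard quantum matrix algebras were studied in \cite{Ga}. As far as we know, neither problem has been solved for the nonstandard algebras.

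Our main result solves both problems for every triple, and more generally for every pair of triples, one attached to the rows and the other to the columns. It states that an isomorphism is a rescaling of rows and columns composed with one of four symmetries of the square, and it tells exactly when such a map exists. For example, the automorphism group of the Cremmer--Gervais algebra is $(\C^*)^3$ for every $n\ge3$. The only restriction on the parameters is that $q$ is not a root of unity. We also prove the classical counterpart of this result. We do not treat the quantum groups $GL_n$ and $SL_n$, since our argument needs a positive grading.

The main difficulty is to rule out nonlinear automorphisms. In \cite{Ya1} this is done via the rigidity theorem for quantum tori \cite{Ya2}. Goodearl and Yakimov \cite{GY} extended that method to a large class of iterated Ore extensions, and Levitt and Yakimov \cite{LY} obtained a Poisson version. We use neither Ore extensions nor an embedding into a quantum torus. Instead, we show that a nontrivial unipotent automorphism, suitably rescaled, survives in every weight degeneration of the algebra. Three successive degenerations then make the problem elementary. In the standard case this gives a new proof of Yakimov's theorem over $\C$. Passing to initial forms is of course a familiar device, and on the classical side Belavin--Drinfeld bivectors were studied as deformations of log-canonical ones by Liu and Voloshyn \cite{LV}. Our degree argument for normal elements is of the kind used in \cite{AC,LL1}, and we recognize the augmentation ideal by its tangent space, as in \cite{BZ}.

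The rest of the text is arranged in the following way. Section~\ref{sec:prelim} collects the definitions. Section~\ref{sec:main} states the main Theorems~\ref{main} and~\ref{poisson}, describes the three degenerations and outlines the proof. Unipotent automorphisms are ruled out in Section~\ref{sec:unip}. In Section~\ref{sec:mono} we show that an isomorphism permutes the generators up to scalars, and in Section~\ref{sec:proof} we identify the permutation and the scalars. Section~\ref{sec:poisson} deals with the Poisson case.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hecke symmetries and Belavin--Drinfeld triples}\label{sec:hecke}
We work over $\C$. Let $n\ge 2$, let $U=\C^n$ have the basis $e_1,\dots,e_n$, and assume that $q\in\C^*$ is not a root of unity. The entries of an operator $R$ on $U\otimes U$ are defined by $R(e_j\otimes e_l)=\sum R^{ik}_{jl}\,e_i\otimes e_k$. We call $R$ a {\em Hecke symmetry\/} with parameter $q$ if
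\[
R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23},\qquad (R-q)(R+1)=0.
\]
Any collection $p=(p_{ik})_{i<k}$ of nonzero numbers defines a {\em standard\/} Hecke symmetry $R_{q,p}$ via
\begin{align*}
e_i\otimes e_i&\mapsto q\,e_i\otimes e_i,\qquad e_i\otimes e_k\mapsto p_{ik}\,e_k\otimes e_i,\\
e_k\otimes e_i&\mapsto qp_{ik}^{-1}\,e_i\otimes e_k+(q-1)\,e_k\otimes e_i\qquad (i<k).
\end{align*}
We say that a Hecke symmetry $R$ is {\em admissible\/} if $R=R_{q,p}+N$ and there exists $h\in\R^n$ such that
\begin{equation}\label{adm}
N^{ik}_{jl}\ne0\quad\Longrightarrow\quad j+l=i+k\quad\text{and}\quad h_j+h_l>h_i+h_k.
\end{equation}
The set of all such $h$ is a nonempty open cone, denoted $\HH_R$.

A {\em Belavin--Drinfeld triple\/} (a BD triple) consists of two sets $\Gamma_1,\Gamma_2$ of simple roots of $\mathfrak{sl}_n$ and an isometry $\gamma\colon\Gamma_1\to\Gamma_2$ such that every root of $\Gamma_1$ is taken out of $\Gamma_1$ by some power of $\gamma$. Extend $\gamma$ additively, and write $\alpha\prec\beta$ for positive roots if $\beta=\gamma^m\alpha$ with $m>0$. The R-matrix of \cite{GGS} has the form
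\begin{equation}\label{ggs}
R_{\rm GGS}=e^{\hbar r^0}\Big(R_{\rm DJ}+\sum_{\alpha\prec\beta}
\big(c_{\alpha\beta}\,e_{-\alpha}\otimes e_\beta+c'_{\alpha\beta}\,e_\beta\otimes e_{-\alpha}\big)\Big)e^{\hbar r^0}.
\end{equation}
Here $R_{\rm DJ}$ is the Drinfeld--Jimbo matrix, the continuous parameter $r^0$ lies in the exterior square of the Cartan subalgebra, and each of $c_{\alpha\beta}$, $c'_{\alpha\beta}$ equals $\pm(e^\hbar-e^{-\hbar})$ times a power of $e^\hbar$. By \cite{Sch}, the composition of $e^\hbar R_{\rm GGS}$ with the flip is a Hecke symmetry with parameter $e^{2\hbar}$.

This Hecke symmetry (or its inverse, depending on the convention for $R_{\rm DJ}$) is admissible. Indeed, its component of weight zero is standard, and its remaining components have weights $\beta-\alpha$ with $\alpha\prec\beta$. The roots $\alpha$ and $\beta$ have the same height, which gives the equality in \eqref{adm}. Since $\gamma$ has no cycles, one can choose $h$ so that $(\alpha-\gamma\alpha)(h)=1$ for all $\alpha\in\Gamma_1$, which gives the inequality. Admissibility is the only property of \eqref{ggs} used in the proof of the main theorem.

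\subsection{Quantum matrices}
An {\em admissible pair\/} $(R,S)$ consists of two admissible Hecke symmetries $R=R_{q,p}+N$ and $S=R_{q,s}+N'$ with the same $n$ and $q$. Put $\Lambda=[1,n]\times[1,n]$, and let $V$ be the space with the basis $x_u$, $u\in\Lambda$, arranged into a matrix $X=(x_{ij})$. The algebra of {\em quantum matrices\/} $A=A(R,S)$ is the quotient of the tensor algebra $T(V)$ by the relations
\begin{equation}\label{frt}
RX_1X_2=X_1X_2S,\qquad\text{where}\quad (X_1X_2)^{ik}_{jl}=x_{ij}x_{kl}.
\end{equation}
Their span is denoted $\RR\subset V\otimes V$. For $R=S$ this is the bialgebra of \cite{FRT}. By \eqref{adm}, the torus $T=(\C^*)^3$ acts on $A$ by the automorphisms $x_{ij}\mapsto t_0t_1^it_2^jx_{ij}$. Note that the $n^2$ generators have pairwise distinct $T$-weights.

We order $\Lambda$ lexicographically and call a word in the generators {\em ordered\/} if its indices do not decrease. The algebra $\Ast=A(R_{q,p},R_{q,s})$ has the relations
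\begin{equation}\label{strel}
\begin{gathered}
x_{il}x_{ij}=qs_{jl}^{-1}\,x_{ij}x_{il},\qquad x_{kj}x_{ij}=p_{ik}\,x_{ij}x_{kj},\qquad
x_{kj}x_{il}=q^{-1}p_{ik}s_{jl}\,x_{il}x_{kj},\\
x_{kl}x_{ij}=p_{ik}s_{jl}^{-1}\,x_{ij}x_{kl}+p_{ik}(1-q^{-1})\,x_{il}x_{kj},
\end{gathered}
\end{equation}
where $i<k$ and $j<l$. If all $p_{ik}$ and $s_{jl}$ equal $q^{1/2}$, this is the usual algebra of quantum matrices, in which the ordered words form a basis, see \cite{BG}. The next statement is well known in the theory of Hecke symmetries, cf.~\cite{Hai}.

\begin{lemma}\label{hilb}
The Hilbert series of $A(R,S)$ equals $(1-t)^{-n^2}$.
\end{lemma}

\begin{proof}
The operators $R$ and $S$ define two representations of the Hecke algebra of the symmetric group $S_m$ on $U^{\otimes m}$. By \eqref{frt}, the component of $A$ of degree $m$ is dual to the space of intertwiners between them. The Hecke algebra is semisimple, so the dimension of this space depends only on the two characters. By \eqref{adm}, $R_{q,p}$ is a limit of conjugates of $R$ by operators $D\otimes D$ with $D$ diagonal, and hence gives the same character as $R$. Only finitely many characters are possible in a given dimension, so by continuity the character does not depend on $p$. The same applies to $S$, and the claim is reduced to the usual quantum matrices.
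\end{proof}

\subsection{Initial forms}\label{sec:init}
A {\em weight\/} is a vector $w\in\R^\Lambda$; the weight of a word is the sum of the weights of its letters. For $0\ne f\in T(V)$, denote by $\ini_wf$ the component of $f$ of the lowest weight. Let $B=T(V)/I$ with $I$ generated by quadratic elements. Put $B^w=T(V)/\ini_wI$, where $\ini_wI$ is spanned by the initial forms of the elements of $I$.

Let $F^t\subset B$ be the span of the words of weight at least $t$. Then $B^w$ is the graded algebra associated with the decreasing filtration $F$. Consequently, $B$ and $B^w$ have the same Hilbert series, and $B$ is a domain if $B^w$ is.

\section{Main results and the outline of the proof}\label{sec:main}

\subsection{Symmetries and main results}
For an invertible diagonal matrix $D$ put $R^D=(D\otimes D)^{-1}R(D\otimes D)$. Let $J$ be the permutation matrix that reverses the order of the basis, and put $R^\vee=(J\otimes J)R^{-1}(J\otimes J)$. If $R$ is admissible with parameter $q$, then so are $R^D$ and the transpose $R^T$. Since $R^{-1}=q^{-1}(R-q+1)$, the operator $R^\vee$ is admissible with parameter $q^{-1}$.

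It follows from \eqref{frt} that $X^T$ satisfies the defining relations of $A(S^T,R^T)$, and $JXJ$ satisfies those of $A(R^\vee,S^\vee)$. The transposition $X\mapsto X^T$ and the half-turn $X\mapsto JXJ$ generate a group $\K$ of order four. We let it act on admissible pairs by these formulas. Thus, for $\iota\in\K$, the algebra $A(R,S)$ with the matrix of generators $\iota(X)$ is $A(\iota(R,S))$.

\begin{theorem}\label{main}
Let $(R,S)$ and $(\tilde R,\tilde S)$ be admissible pairs, and let $X$ and $\tilde X$ be the matrices of generators of $A=A(R,S)$ and $\tilde A=A(\tilde R,\tilde S)$. Then

{\rm (i)} if $\fy\colon A\to\tilde A$ is an isomorphism of algebras, then $X$ and $\tilde X$ have the same size, and
\begin{equation}\label{form}
\fy(X)=D\,\iota(\tilde X)\,E^{-1}
\end{equation}
for some $\iota\in\K$ and invertible diagonal matrices $D$, $E$;

{\rm (ii)} formula \eqref{form} defines an isomorphism if and only if $\iota(\tilde R,\tilde S)=(R^D,S^E)$.
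\end{theorem}

The passage from $R$ to $R^D$ preserves $q$, $p$ and the positions of the nonzero entries, and for \eqref{ggs} these positions determine the triple. Therefore, the algebra remembers both BD triples up to the action of $\K$.

Let $H_R$ be the group of invertible diagonal matrices $D$ with $R^D=R$. If $R$ comes from \eqref{ggs}, this is the torus of dimension $n-|\Gamma_1|$ on which $\alpha=\gamma\alpha$ for all $\alpha\in\Gamma_1$.

\begin{corollary}\label{aut}
{\rm (i)} The group $\Aut A(R,S)$ contains $(H_R\times H_S)/\C^*$ as a subgroup of index at most two. The index equals two if and only if $S^T=R^D$ for some $D$.

{\rm (ii)} If $R$ comes from a nonempty BD triple, then $\Aut A(R,R)$ is a torus of dimension $2(n-|\Gamma_1|)-1$.

{\rm (iii)} If $A(R,R)$ and $A(\tilde R,\tilde R)$ are isomorphic as algebras, then they are isomorphic as bialgebras, possibly after one of the coproducts is reversed.
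\end{corollary}

\begin{proof}
The half-turn inverts $q$, and $q\ne q^{-1}$. Hence, for an automorphism, $\iota$ is the identity or the transposition. The conditions that $S^T$ is a diagonal conjugate of $R$ and that $R^T$ is a diagonal conjugate of $S$ are equivalent, which yields (i). By \eqref{adm}, $N$ and $N^T$ have no nonzero entries in common positions, so $R^T=R^D$ forces $N=0$; this yields (ii). In (iii), Theorem~\ref{main} gives $\iota(\tilde R,\tilde R)=(R^D,R^D)$, since the two components of the left hand side coincide. The isomorphism $X\mapsto D\iota(\tilde X)D^{-1}$ preserves or reverses the matrix coproduct.
\end{proof}

For the usual quantum matrices $R=R^T$, and (i) is the theorem of \cite{Ya1}.

We turn to the classical version. Regard $r\in\bigwedge^2\mathfrak{gl}_n$ as an operator on $U\otimes U$, and call it {\em admissible\/} with constant $\kappa\ne0$ if
\[
r=\kappa\sum_{i<k}(e_{ik}\otimes e_{ki}-e_{ki}\otimes e_{ik})+\sum_{i,k}\pi_{ik}\,e_{ii}\otimes e_{kk}+N,
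\]
where $N$ satisfies \eqref{adm}. A pair $(r,r')$ of such elements with a common $\kappa$ is {\em admissible\/} if
\begin{equation}\label{bracket}
\{x_{ij},x_{kl}\}=\left(rX_1X_2-X_1X_2r'\right)^{ik}_{jl}
\end{equation}
is a Poisson bracket on $\C[\Mat_n]$. We denote this Poisson algebra by $P(r,r')$. The skew-symmetric parts of any two solutions from the list of \cite{BD}, normalized in the same way, form an admissible pair, see \cite{RS}. The transposition takes $(r,r')$ to $(-r'^T,-r^T)$, and the half-turn conjugates both components by $J\otimes J$. Both operations preserve admissibility.

\begin{theorem}\label{poisson}
Let $(r,r')$ and $(\tilde r,\tilde r')$ be admissible pairs. The isomorphisms of Poisson algebras $P(r,r')\to P(\tilde r,\tilde r')$ are exactly the maps \eqref{form} for which $\iota(\tilde r,\tilde r')=(r^D,r'^E)$.
\end{theorem}

\subsection{The degenerations}\label{sec:degen}
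A {\em rectangle\/} is a quadruple of points
\[
a=(i,j),\quad b=(i,l),\quad c=(k,j),\quad d=(k,l),\qquad i<k,\ j<l.
\]
We always use these letters for its vertices. It is a {\em unit square\/} if $k=i+1$ and $l=j+1$. The points $(1,n)$ and $(n,1)$ are called the {\em corners}. They are the only points of $\Lambda$ that do not serve as $a$ or $d$ for any unit square. The unit squares that contain them are called the {\em corner squares\/}; for $n=2$ these two squares coincide.

The {\em excess\/} of a weight $w$ on a rectangle is $w_b+w_c-w_a-w_d$. It is the sum of the excesses on the unit squares inside the rectangle, and the latter can be prescribed arbitrarily.

Let $\Ask$ be the skew polynomial ring obtained from \eqref{strel} by deleting the term $x_{il}x_{kj}$ in the last relation for all rectangles. Write its relations as $x_ux_v=\lambda(u,v)x_vx_u$, with $\lambda(u,u)=1$. The last relation in \eqref{strel} then reads
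\begin{equation}\label{darel}
x_dx_a=\lambda(d,a)\,x_ax_d+\mu\, x_bx_c,\qquad \mu=\lambda(c,a)-\frac{\lambda(d,a)}{\lambda(b,a)}\ne0.
\end{equation}
Let $\Acor$ be the algebra obtained by deleting the same term for all rectangles except the corner squares.

\begin{proposition}\label{chain}
Let $h\in\HH_R$ and $h'\in\HH_S$. Put $w^0_{ij}=h_i-h'_j$ and $w^2_{ij}=-ij$. Let $w^1$ have excess $0$ on the corner squares and excess $1$ on the other unit squares. Then

{\rm (i)} $A^{w^0}=\Ast$, $(\Ast)^{w^1}=\Acor$ and $(\Acor)^{w^2}=\Ask$;

{\rm (ii)} all four algebras are domains, and the ordered words form a basis in each of them;

{\rm (iii)} for $u<v$ there is a unique relation $\rho_{vu}\in\RR$ that equals $x_vx_u$ minus a combination of ordered words. It differs from the corresponding relation \eqref{strel} only by words whose $w^0$-weight exceeds $w^0_u+w^0_v$.
\end{proposition}

\begin{proof}
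In the entry ${}^{ik}_{jl}$ of \eqref{frt}, the terms that come from the standard parts of $R$ and $S$ have weight $w^0_{ij}+w^0_{kl}$. By \eqref{adm}, all other terms have a larger weight. So $A^{w^0}$ is a quotient of $\Ast$. Relations \eqref{strel} replace an unordered word by lexicographically smaller ones, hence $\Ast$ is spanned by the ordered words. Lemma~\ref{hilb} now shows that $A^{w^0}=\Ast$ and that the ordered words form a basis of $\Ast$. Consequently, they form a basis of $A$, and $F^t$ is spanned by those of weight at least $t$. This gives (iii).

The corner squares are the only rectangles on which the excess of $w^1$ is not positive, and the excess of $w^2$ is positive on all rectangles. The same comparison of Hilbert series gives the rest of (i) and the remaining bases. Finally, $\Ask$ is a domain, and hence so are the other three algebras.
\end{proof}

The constants $p_{ik}$ and $s_{jl}$ are arbitrary, and we eliminate them via the following identity. The bracket $[\,\cdot\,]$ equals $1$ if the condition inside it holds, and $0$ otherwise.

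\begin{lemma}\label{square}
For any unit square and any $u\in\Lambda$,
\begin{equation}\label{key}
\lambda(b,u)\lambda(c,u)=q^{[u=a]-[u=d]}\,\lambda(a,u)\lambda(d,u).
\end{equation}
\end{lemma}

\begin{proof}
Let $u=(i,j)$. By \eqref{strel}, $\lambda((k,l),u)$ is the product of a function of $k$, a function of $l$, and $q^{\varepsilon(k,l)}$, where
\[
\varepsilon(k,l)=[k\le i][l>j]-[k\ge i][l<j].
\]
The first two factors contribute equally to both sides of \eqref{key}. The excess of the function $[k\le i][l>j]$ on the unit square is $[u=a]$, and that of $[k\ge i][l<j]$ is $[u=d]$.
\end{proof}

\subsection{Outline of the proof}
A {\em positive grading\/} is an integer weight $\delta_{ij}=\delta_0+\delta_1i+\delta_2j$ with all $\delta_{ij}>0$. It defines a grading with finite-dimensional components on each of the four algebras above. An automorphism $\fy$ is {\em $\delta$-unipotent\/} if, for any homogeneous $f$, all components of $\fy(f)-f$ have a larger $\delta$-degree than $f$. It suffices to check this on the generators, and the inverse of a $\delta$-unipotent automorphism is $\delta$-unipotent. The central step is the following.

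\begin{theorem}\label{unip}
For any positive grading $\delta$, the identity is the only $\delta$-unipotent automorphism of $A(R,S)$.
\end{theorem}

To prove it, we carry a nontrivial automorphism along the chain of Proposition~\ref{chain}. In $\Ask$ it has to fix all generators outside the corners. For special parameters $\Ask$ does have unipotent automorphisms that move the corner generators, and this is the reason for the intermediate stop at $\Acor$.

Theorem~\ref{unip} is applied twice. With the usual grading it shows that all isomorphisms are linear. With the other positive gradings it shows that the identity component of $\Aut A$ acts diagonally, and hence an isomorphism permutes the lines $\C x_u$. It remains to recognize rows and columns in the resulting permutation of $\Lambda$. This is a combinatorial problem, which we solve with the help of the inequality in \eqref{adm}.

\section{Unipotent automorphisms}\label{sec:unip}

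This section contains the proof of Theorem~\ref{unip}. We fix a positive grading $\delta$, and the words ``degree'', ``homogeneous'' and ``unipotent'' refer to it. Throughout, $B$ is one of the four algebras of Proposition~\ref{chain}.

\subsection{Passing to a degeneration}
An automorphism need not preserve the filtration defined by a weight $w$. However, $w$ can be shifted by a multiple of $\delta$ without changing the degeneration.

\begin{lemma}\label{pass}
Let $\fy\ne\mathrm{id}$ be a unipotent automorphism of $B$, and let $w$ be a weight. Then $B^w$ has a unipotent automorphism $\bar\fy\ne\mathrm{id}$ that fixes every generator fixed by~$\fy$.
\end{lemma}

\begin{proof}
For a homogeneous $f\ne 0$, let $\nu(f)$ be the largest $t$ with $f\in F^t$, where $F$ is the filtration defined by $w$. Write $\fy(x_u)=x_u+\sum_{m>0}f_{um}$ with $f_{um}$ homogeneous of degree $\delta_u+m$, and put
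\[
\eta=\max\left\{\frac{w_u-\nu(f_{um})}{m}\ :\ f_{um}\ne0\right\}.
\]
The maximum is taken over a finite nonempty set.

Let $F_\eta$ be the filtration defined by $w+\eta\delta$. The relations of $B$ are homogeneous, so the subspaces $F_\eta^t$ are graded, and the associated graded algebra is again $B^w$. The element $f_{um}$ lies in $F_\eta^t$ exactly for $t\le\nu(f_{um})+\eta(\delta_u+m)$. By the choice of $\eta$,
\begin{equation}\label{ineq}
\nu(f_{um})+\eta(\delta_u+m)\ge w_u+\eta\delta_u,
\end{equation}
with equality for at least one pair $(u,m)$. Therefore, $\fy(F_\eta^t)\subset F_\eta^t$ for all $t$. The induced endomorphism $\bar\fy$ of $B^w$ takes $x_u$ to $x_u$ plus the classes of those $f_{um}$ for which \eqref{ineq} is an equality. These classes are nonzero and have distinct degrees larger than $\delta_u$. So $\bar\fy\ne\mathrm{id}$, and $\bar\fy(x_u)=x_u$ whenever $\fy(x_u)=x_u$.

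It remains to check that $\bar\fy$ is invertible. The operator $\mathrm{id}-\fy$ raises degrees. Hence, each homogeneous component of $\fy^{-1}(f)$ coincides with the corresponding component of $\sum_{m=0}^M(\mathrm{id}-\fy)^m(f)$ for $M$ large. If $f\in F_\eta^t$, this sum lies in $F_\eta^t$, and so do its components. As $\fy^{-1}(f)$ has finitely many components, it lies in $F^t_\eta$. Thus $\fy^{-1}$ preserves $F_\eta$ and induces an inverse of $\bar\fy$.
\end{proof}

\subsection{Normal elements}

\begin{lemma}\label{normal}
Let $\fy$ be a unipotent automorphism of $B$.

{\rm (i)} Let $z\ne0$ be homogeneous, and assume that $zf=\sigma_z(f)z$ for all $f\in B$, where $\sigma_z$ is an automorphism. Then $\fy$ commutes with $\sigma_z$.

{\rm (ii)} If both $\fy(x_u)$ and $\fy^{-1}(x_u)$ lie in $x_uB$, or both lie in $Bx_u$, then $\fy(x_u)=x_u$.
\end{lemma}

\begin{proof}
(i) Put $z'=\fy(z)$ and $\sigma'=\fy\sigma_z\fy^{-1}$, so that $z'f=\sigma'(f)z'$. Let $f\ne0$ be homogeneous. Since $B$ is a domain, a comparison of the highest and of the lowest degrees shows that $\sigma'(f)$ is homogeneous of the same degree as $f$. The lowest component of $z'$ is $z$, hence $zf=\sigma'(f)z$ and $\sigma'(f)=\sigma_z(f)$.

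(ii) Let $\fy(x_u)=x_uf$ and $\fy^{-1}(x_u)=x_uf'$. Then $x_u=x_uf\fy(f')$, so $f\fy(f')=1$. Consequently, $f$ has degree zero, and $f=1$ by unipotence. The other case is symmetric.
\end{proof}

\begin{lemma}\label{corner}
Any unipotent automorphism of $\Acor$ fixes $x_{1n}$ and $x_{n1}$.
\end{lemma}

\begin{proof}
Consider a corner square $a,b,c,d$, and write $p$ and $s$ for the parameters attached to its two rows and its two columns. Any two generators of $\Acor$ commute up to the factor $\lambda$, except for the pair $\{x_a,x_d\}$ and the similar pair in the other corner square. For $n\ge3$ the latter pair contains none of $x_a,x_b,x_c,x_d$. Hence, for all $u$,
\[
(x_bx_c)\,x_u=\lambda(b,u)\lambda(c,u)\,x_u\,(x_bx_c).
\]
Put $\Delta=x_ax_d-sq^{-1}x_bx_c$. We claim that for all $u$,
\[
\Delta\, x_u=\lambda(a,u)\lambda(d,u)\,x_u\,\Delta.
\]
For $u\ne a,d$ this follows from \eqref{key}. In the two remaining cases \eqref{strel} gives
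\begin{align*}
\Delta x_a&=x_a\left(ps^{-1}x_ax_d+p(1-q^{-1})x_bx_c-p\,x_bx_c\right)=ps^{-1}x_a\Delta,\\
x_d\Delta&=\left(ps^{-1}x_ax_d+p(1-q^{-1})x_bx_c-p\,x_bx_c\right)x_d=ps^{-1}\Delta x_d,
\end{align*}
as required.

By \eqref{key}, the automorphism $\sigma=\sigma_{x_bx_c}\sigma_\Delta^{-1}$ multiplies $x_a$ by $q$ and $x_d$ by $q^{-1}$, and fixes the other generators. Since $q$ is not a root of unity, its eigenspace for the eigenvalue $q$ is spanned by the ordered words in which $x_a$ occurs once more than $x_d$. In an ordered word $x_a$ precedes $x_d$, so it can be moved to the left end at the cost of a scalar. Thus, this eigenspace lies in $x_a\Acor$. Similarly, the eigenspace for $q^{-1}$ lies in $\Acor x_d$.

By Lemma~\ref{normal}(i), a unipotent automorphism $\fy$ and its inverse preserve both eigenspaces. By Lemma~\ref{normal}(ii), $\fy$ fixes $x_a$ and $x_d$. Now \eqref{darel} gives $\fy(x_b)\fy(x_c)=x_bx_c$, and a comparison of the highest degrees shows that $\fy$ fixes $x_b$ and $x_c$. Each corner is the vertex $b$ or $c$ of a corner square, and the claim follows.
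\end{proof}

\begin{lemma}\label{skew}
Any unipotent automorphism of $\Ask$ fixes $x_u$ unless $u$ is a corner.
\end{lemma}

\begin{proof}
Lemma~\ref{normal}(i) applies to every generator of $\Ask$. By \eqref{key}, for each unit square, a unipotent automorphism $\fy$ commutes with the automorphism that multiplies $x_a$ by $q$ and $x_d$ by $q^{-1}$ and fixes the other generators.

Let an ordered word with exponents $(m_v)_{v\in\Lambda}$ occur in $\fy(x_u)$. Then $m_a-m_d=[u=a]-[u=d]$ for each unit square. If $u$ is not a corner, we can choose the square so that $u\in\{a,d\}$, and get $m_u\ge1$. So $\fy(x_u)\in x_u\Ask$. The same holds for $\fy^{-1}$, and Lemma~\ref{normal}(ii) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{unip}}
Assume that $A$ has a nontrivial unipotent automorphism. By Proposition~\ref{chain} and Lemma~\ref{pass}, so does $\Ast$, and then so does $\Acor$. The latter automorphism fixes both corner generators by Lemma~\ref{corner}. One more application of Lemma~\ref{pass} produces a nontrivial unipotent automorphism of $\Ask$ that fixes both corner generators. This contradicts Lemma~\ref{skew}.\qed

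\section{Reduction to monomial isomorphisms}\label{sec:mono}

From now on $\fy\colon A\to\tilde A$ is as in Theorem~\ref{main}, and the objects attached to $\tilde A$ are marked with a tilde. Our aim in this section is to show that $\fy$ permutes the generators up to scalars.

\subsection{Linearity}
Let $A_+$ be the ideal generated by $V$.

\begin{lemma}\label{origin}
Let $\m$ be an ideal of codimension one in $A$. Then $\dim\m/\m^2\le n^2$, with equality if and only if $\m=A_+$.
\end{lemma}

\begin{proof}
For $\chi\in V^*$ define $\partial_\chi\colon V\otimes V\to V$ by $\partial_\chi(x_ux_v)=\chi(x_u)x_v+\chi(x_v)x_u$. If $\m$ is the kernel of a character whose restriction to $V$ is $\chi$, then $\m/\m^2\cong V/\partial_\chi\RR$. So we have to prove that the subspace $Z=\{\chi\in V^*:\partial_\chi\RR=0\}$ is zero.

This subspace is $T$-stable, and the $T$-weights of the generators are distinct. Therefore, if $Z\ne0$, it contains a coordinate functional $\chi=x_u^*$. For this $\chi$ the operator $\partial_\chi$ is homogeneous with respect to $w^0$. Hence it annihilates the initial forms of the relations as well, that is, the relations \eqref{strel}.

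The relation for the pair $\{u,v\}$ now gives $\lambda(v,u)=1$ for every $v$. By \eqref{key}, $u$ is a corner. But then $u$ is the vertex $b$ or $c$ of a unit square, and $\partial_\chi$ does not annihilate the relation \eqref{darel}, a contradiction.
\end{proof}

\begin{proposition}\label{linear}
The matrices $X$ and $\tilde X$ have the same size, and $\fy(V)=\tilde V$.
\end{proposition}

\begin{proof}
By Lemma~\ref{origin}, $n=\tilde n$ and $\fy(A_+)=\tilde A_+$. Passing to the graded algebras associated with the powers of these ideals, we get an isomorphism $\fy_1\colon A\to\tilde A$ with $\fy_1(V)=\tilde V$. The automorphism $\fy_1^{-1}\fy$ is $\delta$-unipotent for $\delta_{ij}=1$, so $\fy=\fy_1$ by Theorem~\ref{unip}.
\end{proof}

\subsection{The identity component}

\begin{proposition}\label{monomial}
There is a permutation $\tau$ of $\Lambda$ such that $\fy(x_{\tau(u)})\in\C^*\tilde x_u$ for all~$u$.
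\end{proposition}

\begin{proof}
By Proposition~\ref{linear}, $\G=\Aut A$ is the stabilizer of $\RR$ in $GL(V)$. It is an algebraic group that contains the image of $T$, so its Lie algebra is a sum of $T$-weight spaces. A weight vector $\xi$ takes each $x_{ij}$ to a multiple of $x_{i+\delta_1,j+\delta_2}$ for some fixed $(\delta_1,\delta_2)\in\Z^2$, where generators with indices outside $\Lambda$ are understood to be zero.

If $(\delta_1,\delta_2)\ne0$, then $\exp\xi$ is $\delta$-unipotent for $\delta_{ij}=\delta_0+\delta_1i+\delta_2j$ with $\delta_0$ large, and hence $\xi=0$ by Theorem~\ref{unip}. Consequently, the identity component of $\G$ acts diagonally. Since it contains the image of $T$, its invariant lines in $V$ are exactly the lines $\C x_u$. The same is true for $\tilde A$, and $\fy$ conjugates one identity component into the other.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

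It remains to find the permutation $\tau$ and the scalars in Proposition~\ref{monomial}. We write $\tau(u)=(\tau^1(u),\tau^2(u))\in\Z^2$ and denote by $w\circ\tau$ the weight $u\mapsto w_{\tau(u)}$.

\subsection{Images of rectangles}

\begin{lemma}\label{rect}
Let $a,b,c,d$ be a rectangle, $h\in\HH_R$ and $h'\in\HH_S$. Then

{\rm (i)} $\tau(a)+\tau(d)=\tau(b)+\tau(c)$;

{\rm (ii)} the excess of $(w^0+\epsilon w^2)\circ\tau$ on the rectangle is positive for small $\epsilon>0$;

{\rm (iii)} if the multisets $\{\tau^1(a),\tau^1(d)\}$ and $\{\tau^1(b),\tau^1(c)\}$ differ, then the excess of $h\circ\tau^1$ on the rectangle is positive. The same holds with $\tau^2$ and $-h'$ in place of $\tau^1$ and $h$.
\end{lemma}

\begin{proof}
By Proposition~\ref{chain}(iii), the relation $\tilde\rho_{da}$ of $\tilde A$ contains $\tilde x_b\tilde x_c$ with a nonzero coefficient, and its only unordered word is $\tilde x_d\tilde x_a$.

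(i) Transport the action of $T$ to $\tilde A$ via $\fy$. This action is diagonal, so by uniqueness $\tilde\rho_{da}$ is an eigenvector. Hence $\tilde x_d\tilde x_a$ and $\tilde x_b\tilde x_c$ have the same $T$-weight.

(ii) Put $w=w^0+\epsilon w^2$. By Proposition~\ref{chain}(iii), for small $\epsilon>0$ we have $\ini_w\rho_{vu}=x_vx_u-\lambda(v,u)x_ux_v$ for all $u<v$. By counting dimensions, these binomials span $\ini_w\RR$. Applying $\fy$, we see that the initial form of any quadratic relation of $\tilde A$ with respect to $w\circ\tau$ is a combination of binomials $\tilde x_v\tilde x_u-\text{const}\cdot\tilde x_u\tilde x_v$ with $u\ne v$ and nonzero constants. Each of them contains an unordered word. So the initial form of $\tilde\rho_{da}$ involves only $\tilde x_d\tilde x_a$ and $\tilde x_a\tilde x_d$, and the word $\tilde x_b\tilde x_c$ has a larger weight.

(iii) Letting $\epsilon\to0$ in (ii), we find that the excess of $h\circ\tau^1-h'\circ\tau^2$ is nonnegative. Since $h'$ can be multiplied by an arbitrarily small positive number, the excess of $h\circ\tau^1$ is nonnegative for all $h\in\HH_R$. If the two multisets differ, this excess is a nonzero linear function of $h$. As $\HH_R$ is open, it is positive on $\HH_R$. The second claim is proved in the same way.
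\end{proof}

\subsection{Recovering rows and columns}

\begin{proposition}\label{perm}
The permutation $\tau$ is induced by an element of $\K$.
\end{proposition}

\begin{proof}
By Lemma~\ref{rect}(i), $\tau(k,l)=y_k+z_l$ for some vectors $y_k=(y_k^1,y_k^2)$ and $z_l=(z_l^1,z_l^2)$ in $\Z^2$. Since $\tau$ is a bijection, the $y_k$ are distinct, the $z_l$ are distinct, and
\[
\Big(\sum_k t_1^{y_k^1}t_2^{y_k^2}\Big)\Big(\sum_l t_1^{z_l^1}t_2^{z_l^2}\Big)=(t_1+\dots+t_1^n)(t_2+\dots+t_2^n).
\]
By unique factorization in $\Q[t_1^{\pm1},t_2^{\pm1}]$, each factor on the left is the product of a Laurent polynomial in $t_1$ and a Laurent polynomial in $t_2$. Therefore,
\[
\{y_1,\dots,y_n\}=Y_1\times Y_2,\qquad \{z_1,\dots,z_n\}=Z_1\times Z_2
\]
for some sets of integers, and addition is a bijection $Y_m\times Z_m\to[1,n]$ for $m=1,2$. Comparing cardinalities, we get $|Z_1|=|Y_2|$ and $|Z_2|=|Y_1|$.

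Assume that $|Y_1|\ge2$ and $|Y_2|\ge2$. Then we can choose $l<l'$ such that $z_l$ and $z_{l'}$ differ in both coordinates. Define functions $\psi_1$ on $Y_1$ and $\psi_2$ on $Y_2$ by
\[
\psi_1(y)=h_{y+z^1_{l'}}-h_{y+z^1_l},\qquad \psi_2(y)=-h'_{y+z^2_{l'}}+h'_{y+z^2_l}.
\]
Apply Lemma~\ref{rect}(iii) to the rectangle with the rows $k<k'$ and the columns $l<l'$. For $m=1,2$ it gives
\begin{equation}\label{mono}
y_k^m\ne y_{k'}^m\quad\Longrightarrow\quad\psi_m(y_k^m)>\psi_m(y_{k'}^m).
\end{equation}
In particular, $\psi_1$ and $\psi_2$ are injective. Hence $Y_1\times Y_2$ contains two points such that $\psi_1$ is larger at the first one, while $\psi_2$ is larger at the second one. Whichever of them comes earlier in the list $y_1,\dots,y_n$, this contradicts \eqref{mono}.

So either $|Y_2|=|Z_1|=1$ or $|Y_1|=|Z_2|=1$. In other words, up to the transposition, $\tau(k,l)=(\pi(k),\pi'(l))$ for two permutations $\pi$ and $\pi'$ of $[1,n]$. The excess of $w^0\circ\tau$ on any rectangle is then zero, and Lemma~\ref{rect}(ii) reads
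\[
(\pi(k')-\pi(k))(\pi'(l')-\pi'(l))>0\qquad\text{for all } k<k',\ l<l'.
\]
Consequently, $\pi$ and $\pi'$ are both increasing or both decreasing.
\end{proof}

\subsection{Final steps}
Replacing $\tilde X$ by $\iota(\tilde X)$ and $(\tilde R,\tilde S)$ by $\iota(\tilde R,\tilde S)$, we may assume that $\fy(x_u)=g_u\tilde x_u$ with $g_u\in\C^*$. By uniqueness, $\fy$ takes $\rho_{vu}$ to $g_ug_v\tilde\rho_{vu}$. Compare the coefficients with the help of Proposition~\ref{chain}(iii). Those of $\tilde x_u\tilde x_v$ give $\lambda=\tilde\lambda$, and hence $\mu=\tilde\mu$ for every rectangle, by \eqref{darel}. Those of $\tilde x_b\tilde x_c$ in $\tilde\rho_{da}$ then give $g_ag_d=g_bg_c$. So the matrix $(g_{ij})$ has rank one, and $\fy(X)=D\tilde XE^{-1}$. This proves Theorem~\ref{main}(i).

In (ii) we may again assume that $\iota$ is the identity. The substitution $X=D\tilde XE^{-1}$ turns \eqref{frt} into the relations of $A(R^D,S^E)$. It therefore defines an isomorphism if and only if the pairs $(R^D,S^E)$ and $(\tilde R,\tilde S)$ have the same space of relations. The next lemma completes the proof.

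\begin{lemma}
An admissible pair is determined by its space of relations $\RR$.
\end{lemma}

\begin{proof}
The annihilator of $\RR$ is $\RR^\perp=\{M\in\End(U\otimes U):RM=MS\}$. Both $R$ and $S$ are diagonalizable and have both $q$ and $-1$ as eigenvalues. So $\RR^\perp$ consists of the maps that take each eigenspace of $S$ to the corresponding eigenspace of $R$, and $\{L:L\RR^\perp\subset\RR^\perp\}$ is the commutant of $R$. The center of this commutant is spanned by $1$ and $R$.

Hence, if $(\tilde R,\tilde S)$ has the same relations, then $\tilde R=\alpha R+\beta$ with $\alpha,\beta\in\C$. The entries $R^{12}_{12}$, $R^{11}_{11}$ and $R^{21}_{21}$ equal $0$, $q$ and $q-1$, and similarly for $\tilde R$. This gives $\beta=0$ and $\alpha=1$. The same reasoning with multiplication on the right gives $\tilde S=S$.
\end{proof}

\section{Proof of Theorem~\ref{poisson}}\label{sec:poisson}

We follow Sections~\ref{sec:degen}--\ref{sec:proof} and give the replacement for each step that used the defining relations.

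\subsection{The degenerations}
Let $\pi_{ik}$ and $\pi'_{jl}$ be the diagonal coefficients of $r$ and $r'$. By \eqref{bracket},
\begin{equation}\label{stbr}
\{x_{ij},x_{kl}\}=(\pi_{ik}-\pi'_{jl})\,x_{ij}x_{kl}+\kappa\big(\sgn(k-i)+\sgn(l-j)\big)\,x_{il}x_{kj}+\dots,
\end{equation}
where the omitted monomials have a larger $w^0$-weight than $x_{ij}x_{kl}$. The bracket is $T$-invariant, so it adds $\delta$-degrees for any positive grading $\delta$.

If all monomials in each $\{x_u,x_v\}$ have $w$-weight at least $w_u+w_v$, then the filtration defined by $w$ is compatible with the bracket. The bracket on the associated graded algebra retains the monomials of weight exactly $w_u+w_v$. In this way $w^0$, $w^1$ and $w^2$ produce, one after another, Poisson algebras $P^{\rm st}$, $P^{\rm cor}$ and $P^{\rm sk}$. In the last one $\{x_u,x_v\}=\omega(u,v)x_ux_v$, where
\[
\omega((i,j),(k,l))=\pi_{ik}-\pi'_{jl}+\kappa[i=k]\sgn(l-j)+\kappa[j=l]\sgn(k-i).
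\]
The bracket of $P^{\rm st}$ differs from it only in that
\begin{equation}\label{dabr}
\{x_a,x_d\}=\omega(a,d)\,x_ax_d+2\kappa\,x_bx_c
\end{equation}
for all rectangles. In $P^{\rm cor}$ the extra term is present only for the corner squares. The counterpart of \eqref{key} is the identity
\begin{equation}\label{pkey}
\omega(b,u)+\omega(c,u)-\omega(a,u)-\omega(d,u)=2\kappa\big([u=d]-[u=a]\big)
\end{equation}
for unit squares. Indeed, $\pi$ and $\pi'$ cancel, and the last two summands of $\omega$ contribute $\kappa\big([u=d]-[u=a]\big)\pm\kappa\big([u=c]-[u=b]\big)$.

\subsection{Unipotent automorphisms}
Lemma~\ref{pass} holds with the same proof, since a filtered Poisson map induces a Poisson map of the associated graded algebras.

In Lemma~\ref{normal}(i), assume instead that $\{z,f\}=z\,\theta_z(f)$ for a derivation $\theta_z$. Put $z'=\fy(z)$ and $\theta'=\fy\theta_z\fy^{-1}$, so that $\{z',f\}=z'\theta'(f)$. For a homogeneous $f$, the highest and the lowest degrees show that $\theta'(f)$ is zero or homogeneous of the same degree as $f$. The lowest components then give $\theta'=\theta_z$, so $\fy$ commutes with $\theta_z$. Lemma~\ref{normal}(ii) is unchanged.

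For a corner square put $\Delta=x_ax_d-x_bx_c$. By \eqref{dabr} and \eqref{pkey}, in $P^{\rm cor}$ we have
\[
\{\Delta,x_u\}=\big(\omega(a,u)+\omega(d,u)\big)\Delta x_u,\qquad
\{x_bx_c,x_u\}=\big(\omega(b,u)+\omega(c,u)\big)x_bx_cx_u
\]
for all $u$. Hence
\[
\theta_\Delta-\theta_{x_bx_c}=2\kappa\Big(x_a\frac{\partial}{\partial x_a}-x_d\frac{\partial}{\partial x_d}\Big).
\]
In $P^{\rm sk}$ the same derivation equals $\theta_{x_ax_d}-\theta_{x_bx_c}$ for any unit square. Its eigenspaces for $2\kappa$ and $-2\kappa$ lie in the ideals generated by $x_a$ and $x_d$, respectively. This is all that was used in Lemmas~\ref{corner} and~\ref{skew}, with \eqref{dabr} in place of \eqref{darel}. Therefore, Theorem~\ref{unip} holds for $P(r,r')$.

\subsection{Isomorphisms}
The bivector \eqref{bracket} is quadratic. So it vanishes to the second order at a point $\chi$ if and only if its derivative in the direction $\chi$ is identically zero. Such points form a $T$-stable subspace. If this subspace is nonzero, then some $x_u$ does not occur in any bracket of two generators. This forces $\omega(v,u)=0$ for all $v$, so $u$ is a corner by \eqref{pkey}, which contradicts \eqref{dabr}. Thus every Poisson isomorphism preserves the origin. Its linear part is again a Poisson isomorphism, and Propositions~\ref{linear} and~\ref{monomial} follow as before.

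By \eqref{stbr}, the bracket $\{\tilde x_a,\tilde x_d\}$ contains $\tilde x_b\tilde x_c$ with a nonzero coefficient. Hence $\{x_{\tau(a)},x_{\tau(d)}\}$ contains $x_{\tau(b)}x_{\tau(c)}$. The $T$-invariance of the bracket gives Lemma~\ref{rect}(i). For small $\epsilon>0$, every monomial of $\{x_u,x_v\}$ other than $x_ux_v$ has a larger $(w^0+\epsilon w^2)$-weight than $x_ux_v$, which gives Lemma~\ref{rect}(ii). Lemma~\ref{rect}(iii) and Proposition~\ref{perm} were deduced from these two statements alone.

We may thus assume that $\fy(x_u)=g_u\tilde x_u$. Then $\omega=\tilde\omega$, so $\kappa=\tilde\kappa$ by \eqref{pkey}, and $g_ag_d=g_bg_c$ by \eqref{stbr}. Hence $\fy(X)=D\tilde XE^{-1}$. This map is Poisson if and only if
\[
(r^D-\tilde r)(Y\otimes Y)=(Y\otimes Y)(r'^E-\tilde r')\qquad\text{for all } Y\in\Mat_n.
\]
Taking $Y=1$, we see that the two differences coincide, and therefore they commute with all $Y\otimes Y$. Since $\bigwedge^2\mathfrak{gl}_n$ contains no nonzero $GL_n$-invariants, both differences vanish. This completes the proof.\qed

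\end{document}
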